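\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{bigrema}{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ha}{Ha}

\title[Hasse invariants by complementary minors]{Pappas--Rapoport filtrations and
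Hasse invariants:\\ a short proof by complementary minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Bijakowski and Hernandez on $p$-divisible
groups with a ramified action and a Pappas--Rapoport filtration. The first compares the
Newton, Hodge and Pappas--Rapoport polygons. The second provides Hasse invariants over any
base of characteristic $p$ and characterizes the $\mu$-ordinary groups. We cut Frobenius
into steps whose cokernel is killed by a uniformizer. For one such step, the divided
exterior powers are given by Jacobi's formula for complementary minors, which makes sense
over any base. The datum $\mu$ need not be ordered.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classical Hasse invariant is a determinant, that of Verschiebung on invariant
differentials. It cuts out the non-ordinary locus, and its lifts produce congruences between
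modular forms. Extra endomorphisms can force this determinant to vanish everywhere. One then
looks for a section cutting out the complement of the $\mu$-ordinary locus, the locus where
the Newton polygon is as low as the endomorphisms allow.

For an unramified action, the polygons are compared in \cite{RR,MV}, following Mazur and
Katz \cite{Kat}, and the $\mu$-ordinary groups are described by Moonen \cite{Moo}.
Goldring--Nicole \cite{GN} and Hernandez \cite{Her} obtain Hasse invariants by dividing
exterior powers of Frobenius or Verschiebung by powers of $p$, while Koskivirta--Wedhorn
\cite{KW} use $G$-zips. For a ramified action one adds the filtrations of Pappas and
Rapoport \cite{PR}. Reduzzi and Xiao \cite{RX} treated the Hilbert case, and Bijakowski and
Hernandez \cite{BH} the general one. Our purpose is to reprove the two main theorems of
\cite{BH}.

Fix a finite extension $L/\mathbb Q_p$, with ring of integers $O_L$, uniformizer $\pi$,
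ramification index $e$ and residue field $k_L$ of cardinality $p^f$. Frobenius $\sigma$
permutes cyclically the set $\T$ of the $f$ embeddings of $W(k_L)$ into itself. Fix $h\geq1$
and integers $\mu=(d_{\tau,i})_{\tau\in\T,\,1\le i\le e}$ in $[0,h]$. Let $G$ be a
$p$-divisible group of height $efh$ over a $k_L$-scheme $S$, with an action of $O_L$, so
that $\omega_G=\bigoplus_\tau\omega_\tau$. A \emph{PR filtration of type $\mu$} consists of
subbundles (that is, locally direct summands)
\[
0=\omega_\tau^{[0]}\subset\omega_\tau^{[1]}\subset\dots\subset\omega_\tau^{[e]}=\omega_\tau
\]
such that $\Gr_{\tau,i}=\omega_\tau^{[i]}/\omega_\tau^{[i-1]}$ has rank $d_{\tau,i}$ and
$\pi\omega_\tau^{[i]}\subset\omega_\tau^{[i-1]}$. All isomorphisms and decompositions of
groups below are $O_L$-linear. The polygons are defined in Section 1, and the group
$X^{ord}$ in Section 3.

\begin{theoA}
If $G$ is defined over a perfect field and has a PR filtration of type $\mu$, then
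\[\Newt(G)\geq\Hdg(G)\geq\PR(\mu).\]
If a break point of $\Newt(G)$ lies on $\Hdg(G)$, there is a unique decomposition
$G=G'\times G''$ which cuts both polygons at that point.
\end{theoA}

\begin{bigrema}
As in \cite{BH}, we prove this for all $F$-crystals with an action of $O_L$.
\end{bigrema}

\begin{theoB}
For every $k_L$-scheme $S$ and every $G$ over $S$ with a PR filtration of type $\mu$, there
are maps
\[\Ha_\tau^{[i]}(G):\det\Gr_{\tau,i}\longrightarrow(\det\Gr_{\tau,i})^{\otimes p^f}\]
which commute with base change and depend only on $G[p]$ with its action and filtration.
Over a perfect field, $\Ha_\tau^{[i]}(G)$ is invertible if and only if $\Newt(G)$ and
$\PR(\mu)$ meet at the abscissa $h-d_{\tau,i}$. Over an algebraically closed field, the
following are equivalent:
\begin{enumerate}
\item $G$ is $\mu$-ordinary, that is, $\Newt(G)=\PR(\mu)$;
\item ${}^\mu\!\Ha(G)=\bigotimes_{\tau,i}\Ha_\tau^{[i]}(G)$ is invertible;
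\item $G\simeq X^{ord}$;
\item $G[p]\simeq X^{ord}[p]$.
\end{enumerate}
\end{theoB}

\begin{bigrema}
The hypothesis $d_{\tau,1}\geq\dots\geq d_{\tau,e}$ of \cite{BH} is not needed. A remark in
\cite{BH} extends the construction to truncated groups that need not lift to $p$-divisible
groups with action. We obtain that extension only under an additional condition, without
which the construction of \cite{BH} can also fail (Remark \ref{bt1}).
\end{bigrema}

The idea is as follows. Over a perfect field, the filtration factors $F^f$ into $ef$ maps
$u$ between lattices of rank $h$, each with a partner $v=\pi u^{-1}$. The invariant is the
product of the maps $\ext^d v$, each divided by $\pi$ as often as possible. Each factor is
either $\ext^d v$ itself or the transpose of $\ext^{h-d}u$. This description involves no
division, so it can serve as the definition over any base. The bound on the Newton polygon,
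the decomposition and the contact criterion then all come from one fact: an operator
preserving a lattice has non-negative slopes, and has a slope $0$ exactly when it is not
nilpotent modulo $\pi$.

Several steps of \cite{BH} disappear: the filtrations on exterior powers and their binomial
identities, Katz's decomposition theorem and the Pl\"ucker equations, the presentation of
exterior powers by generators and relations, and the successive descents of maps to the
sheaves $\ext^d(\mathrm{Fil}/\pi)$, which need not be locally free.

Let us say what is borrowed. Testing polygons on exterior powers is Katz's method. Replacing
division by a joint use of $F$ and $V$ is already the strategy of \cite{BH}. The bundles
$\cH_j$ of \S2.2 come from \cite{PR}. The maps between them, and their exactness, are found
in Shen--Zheng \cite{SZ} for smooth splitting models, following \cite{RX}; see also
\cite[\S3]{Bij}. Shen and Zheng then pull back the invariants of \cite{GK} from a stack of
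$G$-zips, and identify the $\mu$-ordinary locus through EKOR strata and a theorem of He and
Nie. Here formula \eqref{jacobi} and one slope computation take the place of that theory.
The map defined by \eqref{jacobi} can be viewed as an extreme graded piece of an exterior
power of an $F$-zip \cite{PWZ}; compare the invariants attached to representations in
\cite[Construction 2.4.13]{CS}.

We use no result of these papers on polygons, filtrations or Hasse invariants. Our inputs are
general facts of Dieudonn\'e theory, stated where they occur. One of them, the divided
Frobenius of \cite{Lau}, is needed only when $S$ is not reduced.

Section 1 proves Theorem A. Section 2 constructs the invariants, over a perfect field and
then in general. Section 3 completes the proof of Theorem B. We write $x_+=\max(x,0)$.

\section{Polygons}

\subsection{$F$-crystals with an action}

Let $k\supset k_L$ be a perfect field. The ring $W_\tau=W(k)\otimes_{W(k_L),\tau}O_L$ is a
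discrete valuation ring with uniformizer $\pi$, and $\sigma$ induces isomorphisms
$W_\tau\to W_{\sigma\tau}$ fixing $\pi$. Lattices and their exterior powers are taken over
these rings.

Let $(M,F)$ be an $F$-crystal with an action of $O_L$: a finite free $W(k)$-module with an
injective $\sigma$-linear endomorphism and a commuting $O_L$-action. Then
$M=\bigoplus M_\tau$, the map $F$ is the sum of maps $F_\tau:M_{\sigma^{-1}\tau}\to M_\tau$,
and the $M_\tau$ are free over $W_\tau$ of a common rank $h$. Put $N=M[1/p]$.

For a semilinear injection $\phi$ between lattices of rank $h$, let $\nu_s(\phi)$ be the
largest $a$ such that $\pi^a$ divides $\ext^s\phi$. This is the sum of the $s$ smallest
exponents of the elementary divisors of $\phi$. By definition,
\begin{equation}\label{super}
\nu_s(\phi\psi)\geq\nu_s(\phi)+\nu_s(\psi),\qquad\text{with equality if }s=h.
\end{equation}

Polygons start at $(0,0)$ and are given by their values at the integers $s\in[0,h]$. The
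Hodge polygons are
\[\Hdg_\tau(s)=\frac1e\,\nu_s(F_\tau),\qquad \Hdg=\frac1f\sum_\tau\Hdg_\tau .\]
By the Dieudonn\'e--Manin theorem, $N$ has a unique $F$-stable decomposition
$\bigoplus_{\lambda\in\mathbb Q}N_\lambda$ in which $N_\lambda$ contains a $W(k)$-lattice
$\Lambda$ with $F^b\Lambda=p^{b\lambda}\Lambda$ for some $b\geq1$. It is $O_L$-stable, and we
may replace $\Lambda$ by $O_L\Lambda$. Let $\lambda_1\le\dots\le\lambda_h$ be the $\lambda$,
each repeated $\dim_{W_\tau[1/p]}N_{\lambda,\tau}$ times. The Newton polygon is
$\Newt(s)=\lambda_1+\dots+\lambda_s$.

More generally, let $\phi$ be a semilinear bijection of a $W_\tau[1/p]$-vector space which
is a direct sum of non-zero stable subspaces $U_\alpha$, each containing a lattice
$\Lambda_\alpha$ with $\phi^b\Lambda_\alpha=\pi^{b\alpha}\Lambda_\alpha$ for some $b\geq1$.
We call the $\alpha$ the \emph{$\pi$-slopes} of $\phi$. Those of $F^f$ on $N_\tau$ are the
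$ef\lambda_i$. Inverting $\phi$ changes their sign, multiplying $\phi$ by $\pi^c$ adds $c$,
and the $\pi$-slopes of $\ext^s\phi$ are the sums of $s$ of them, counted with multiplicity.

\begin{lemm}\label{slope}
If such a $\phi$ preserves a lattice $\Lambda$, its smallest $\pi$-slope is $\geq0$. It is
$>0$ if and only if $\phi$ is nilpotent on $\Lambda/\pi\Lambda$.
\end{lemm}

\begin{proof}
The lattices $\Lambda$ and $\bigoplus\Lambda_\alpha$ are commensurable. So the
$\phi^n\Lambda$ are bounded if and only if all $\alpha\geq0$, and they tend to $0$ if and
only if all $\alpha>0$.
\end{proof}

\subsection{The Pappas--Rapoport condition}

In this section $\mu=(d_{\tau,i})_{1\le i\le r_\tau}$ may have any lengths $r_\tau$. A PR
filtration of type $\mu$ on $M$ is a family of chains of lattices
\[
FM_{\sigma^{-1}\tau}=M_\tau^{[0]}\subset M_\tau^{[1]}\subset\dots\subset
M_\tau^{[r_\tau]}=M_\tau
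\]
in which $M_\tau^{[i]}/M_\tau^{[i-1]}$ is killed by $\pi$ and has dimension $d_{\tau,i}$
over $k$. Put
\[\PR_\tau(s)=\frac1e\sum_i(s-h+d_{\tau,i})_+,\qquad\PR(\mu)=\frac1f\sum_\tau\PR_\tau .\]
The polygons of a $p$-divisible group $G$ over $k$ are those of its contravariant
Dieudonn\'e module $M$. As $\omega_G=M/FM$, PR filtrations for $G$ are the same as PR
filtrations on $M$ with $r_\tau=e$.

\subsection{Properties}

\begin{theo}\label{ineq}
We have $\Newt\geq\Hdg$. If $M$ has a PR filtration of type $\mu$, then
$\Hdg_\tau\geq\PR_\tau$ for all $\tau$, hence $\Hdg\geq\PR(\mu)$. All these are equalities
at $s=h$.
\end{theo}

\begin{proof}
By \eqref{super}, the operator
\[\Phi_s=\pi^{-ef\Hdg(s)}\ext^sF^f\]
preserves $\ext^sM_\tau$, and is bijective on it if $s=h$. Its smallest $\pi$-slope is
$ef(\Newt(s)-\Hdg(s))$, so Lemma \ref{slope} gives the assertions on $\Newt$. Next, $F_\tau$
is a bijection onto $M_\tau^{[0]}$ followed by the inclusions
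$M_\tau^{[i-1]}\subset M_\tau^{[i]}$. The $i$-th inclusion has
$\nu_s=(s-h+d_{\tau,i})_+$, and \eqref{super} gives the rest.
\end{proof}

\begin{theo}\label{HN}
Suppose that $\lambda_s<\lambda_{s+1}$ and $\Newt(s)=\Hdg(s)$. There is a unique
decomposition $M=M'\oplus M''$ of $F$-crystals with action in which $M'$ has Newton slopes
$\lambda_1,\dots,\lambda_s$. For every $\tau$, the slopes of $\Hdg_\tau(M')$ are the first
$s$ slopes of $\Hdg_\tau(M)$, and those of $\Hdg_\tau(M'')$ are the others.
\end{theo}

\begin{proof}
Let $N'=\bigoplus_{\lambda\le\lambda_s}N_\lambda$ and
$N''=\bigoplus_{\lambda>\lambda_s}N_\lambda$. The only possible choice is $M'=M\cap N'$ and
$M''=M\cap N''$. Fix $\tau$, put $\Lambda=\ext^sM_\tau$, and let $x$ generate its direct
summand $\ext^sM'_\tau$. This line is stable under $\Phi_s$ with $\pi$-slope $0$, so
$\Phi_s^nx\notin\pi\Lambda$ for all $n$.

Let $Z$ be the kernel of the surjection $\Lambda\to\ext^s(M_\tau/M''_\tau)$. It is a
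$\Phi_s$-stable lattice in $\bigoplus_{a<s}\ext^aN'_\tau\otimes\ext^{s-a}N''_\tau$, where
the $\pi$-slopes are at least $ef(\lambda_{s+1}-\lambda_s)>0$. By Lemma \ref{slope},
$\Phi_s^nZ\subset\pi\Lambda$ for large $n$. Hence $x\notin Z+\pi\Lambda$. This says that the
determinant of $M'_\tau\to M_\tau/M''_\tau$ is a unit, so $M=M'\oplus M''$.

The elementary divisors of $F_\tau$ are now shared between $M'$ and $M''$. Thus
$\Hdg_\tau(M')(s)\geq\Hdg_\tau(M)(s)$, with equality exactly when $M'$ receives the $s$
smallest. The averages over $\tau$ of both sides equal $\Newt(s)$, by Theorem \ref{ineq} for
$M'$ and by hypothesis. So equality holds for each $\tau$.
\end{proof}

If $M$ is a Dieudonn\'e module, then $M'$ and $M''$ are stable under $V=pF^{-1}$. This proves
Theorem A.

\begin{rema}
As in \cite[\S1.3]{BH}, the decomposition concerns the crystal with its action. A PR
filtration induces one on each summand by intersection, but need not be their sum. For
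example, take $f=1$, $e=3$, $F=\mathrm{diag}(\pi,\pi^2)\sigma$ and $\mu=(1,1,1)$, with
$\omega^{[1]}$ spanned by $(1,\pi)$.
\end{rema}

\section{$\mu$-ordinary Hasse invariants}

From now on $G$ has a PR filtration of type $\mu$. Arrange the $ef$ indices $j=(\tau,i)$ in
a cycle: the successor $j^+$ is $(\tau,i+1)$ if $i<e$, and $(\sigma\tau,1)$ if $i=e$. Write
$j^-$ for the predecessor, and put $\pi'=p/\pi\in O_L$.

\subsection{Construction over a perfect field}\label{field}

Let $G$ be defined over $k$, with Dieudonn\'e module $M$. For $j=(\tau,i)$ put
$\Lambda_j=\pi^{-1}M_\tau^{[i-1]}$. Define
\[u_j:\Lambda_j\longrightarrow\Lambda_{j^+}\]
to be the inclusion if $i<e$, and $F$ if $i=e$. In both cases $v_j=\pi u_j^{-1}$ maps
$\Lambda_{j^+}$ onto $M_\tau^{[i]}$, which lies between $\pi\Lambda_j$ and $\Lambda_j$. So
the image of $v_j$ in $\Lambda_j/\pi\Lambda_j$ is $\Gr_j$, and $\nu_d(v_j)=(d-d_j)_+$. We
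obtain maps
\[\theta_j^d=\pi^{-(d-d_j)_+}\ext^dv_j:\ext^d\Lambda_{j^+}\longrightarrow\ext^d\Lambda_j .\]
Now fix $j$, take $d=d_j$, and go once round the cycle. The $u_l$ compose to $F^f$, so we get
the endomorphism
\begin{equation}\label{Theta}
\Theta_j=\theta_j^d\circ\theta_{j^+}^d\circ\dots\circ\theta_{j^-}^d
=\pi^{\sum_l\min(d,d_l)}\ext^dF^{-f}
\end{equation}
of $\ext^d\Lambda_j$. The last map applied is $\theta_j^d=\ext^dv_j$. Therefore $\Theta_j$
modulo $\pi$ takes its values in the line $\det\Gr_j$. Its restriction to this line will be
the Hasse invariant.

\subsection{The general case}

We first describe $\theta^d$ modulo $\pi$ without dividing.

\begin{defi}
Let $A,B$ be vector bundles of rank $h$ on a scheme. Maps $v:A\to B$ and $u:B\to A$ form an
\emph{exact pair of rank $r$} if $\im v=\Ker u$ is a subbundle of rank $r$ and
$\im u=\Ker v$.
\end{defi}

The isomorphisms $v:A/\Ker v\to\im v$ and $u:B/\im v\to\Ker v$ then give an isomorphism
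$\delta:\det A\to\det B$, namely
\[
\delta(a_1\wedge\dots\wedge a_r\wedge ub_{r+1}\wedge\dots\wedge ub_h)
=va_1\wedge\dots\wedge va_r\wedge b_{r+1}\wedge\dots\wedge b_h .
\]
Define $\theta^d:\ext^dA\to\ext^dB$ to be $\ext^dv$ if $d\le r$. If $r<d\le h$, define it by
\begin{equation}\label{jacobi}
\theta^d(x)\wedge y=\delta\bigl(x\wedge(\ext^{h-d}u)(y)\bigr)
\qquad\text{for all }y\in\ext^{h-d}B,
\end{equation}
using the perfect pairing $\ext^dB\times\ext^{h-d}B\to\det B$. Exact pairs and the maps
$\theta^d$ are compatible with base change.

\begin{lemm}\label{lift}
Suppose that an exact pair of rank $r$ over $k$ is the reduction of maps $\tilde v,\tilde u$
between lattices, with $\tilde v\tilde u=\pi$. Then $\theta^d$ is the reduction of
$\pi^{-(d-r)_+}\ext^d\tilde v$.
\end{lemm}

\begin{proof}
We may assume $d>r$. The formula for $\delta$ shows that $\pi^{r-h}\det\tilde v$ lifts
$\delta$, and
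\[
\pi^{r-h}(\det\tilde v)\bigl(x\wedge(\ext^{h-d}\tilde u)(y)\bigr)
=\pi^{r-d}(\ext^d\tilde v)(x)\wedge y.\qedhere
\]
\end{proof}

Let now $S$ be any $k_L$-scheme, and let $\E=\bigoplus\E_\tau$ be the value on $S$ of the
contravariant Dieudonn\'e crystal of $G$. We use the following standard facts
\cite[\S\S3.3, 4.2, 4.3]{BBM}. The sheaf $\E$ is a vector bundle containing $\omega_G$ as a
subbundle. It carries $O_L$-linear maps $F:\E_\tau^{(p)}\to\E_{\sigma\tau}$ and
$V:\E_{\sigma\tau}\to\E_\tau^{(p)}$ with
\[\Ker F=\im V=\omega_\tau^{(p)},\qquad\Ker V=\im F .\]
These data commute with base change and depend only on $G[p]$. Over a perfect field,
$\E=D/pD$ and $\omega_G=M/pD$, where $D=V^{-1}M\simeq M^{(\sigma)}$.

In particular $\E_\tau$ is free of rank $h$ over $\mathcal O_S[\pi]/(\pi^e)$ at geometric
points. By Nakayama's lemma and a comparison of ranks, it is so locally on $S$. Hence
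$\pi\E_\tau$ is the kernel of $\pi'$, and $\pi'\E_\tau$ is the kernel of $\pi$. For $i<e$
the subbundle $\omega_\tau^{[i]}$ is killed by $\pi^{e-1}$, so it lies in $\pi\E_\tau$.
Writing $\pi^{-1}$ for inverse image in $\E_\tau$, it follows that
\[\cH_j=\pi^{-1}\omega_\tau^{[i-1]}\big/\omega_\tau^{[i-1]},\qquad j=(\tau,i),\]
is a vector bundle of rank $h$, compatible with base change, with $\Gr_j$ as a subbundle.

If $i<e$, let $u_j:\cH_j\to\cH_{j^+}$ and $v_j:\cH_{j^+}\to\cH_j$ be induced by the
identity and by $\pi$. If $i=e$, then $\cH_{j^+}=\pi'\E_{\sigma\tau}$, and we put
\[
u_j:\cH_j^{(p)}\to\cH_{j^+},\quad y\mapsto Fy,\qquad\qquad
v_j:\cH_{j^+}\to\cH_j^{(p)},\quad\pi'x\mapsto Vx .
\]
The first map is well defined because $F$ kills $\omega_\tau^{(p)}$, so that $\pi Fy=0$. The
second is well defined because $x$ is unique modulo $\pi$ and
$\pi\omega_\tau\subset\omega_\tau^{[e-1]}$.

\begin{lemm}\label{red}
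Over a perfect field, $(\cH_j,u_j,v_j)$ is the reduction modulo $\pi$ of
$(\Lambda_j,u_j,v_j)$, semilinear maps being linearized.
\end{lemm}

\begin{proof}
The inverse image of $\omega_\tau^{[i-1]}$ in $D_\tau$ is $M_\tau^{[i-1]}\subset\pi D_\tau$,
so $\cH_j=\Lambda_j/\pi\Lambda_j$. The maps agree by definition and because
$\pi F^{-1}(\pi'x)=Vx$.
\end{proof}

\begin{prop}\label{exact}
For every $j$, the maps $v_j,u_j$ form an exact pair of rank $d_j$.
\end{prop}

\begin{proof}
If $i<e$, then $\im v_j=\Gr_j=\Ker u_j$ and
$\im u_j=\pi^{-1}\omega_\tau^{[i-1]}/\omega_\tau^{[i]}=\Ker v_j$.

Let $i=e$. Then $\im v_j=\Gr_j^{(p)}=\Ker u_j$, so $\Ker v_j$ is a subbundle of rank
$h-d_j$. So is $\im u_j$, because $F$ identifies $(\E_\tau/\omega_\tau)^{(p)}$ with the
subbundle $\Ker V$. It remains to see that $v_ju_j=0$. If $S$ is reduced, this can be
checked at geometric points, where it follows from Lemma \ref{red}.

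In general we use the divided Frobenius. Let $S=\Spec R$, let $P$ be the value of the crystal
on $W(R)$, and let $Q$ be the inverse image of $\omega_G$ under the surjection $P\to\E$. By
\cite[Proposition 2.1]{Lau}, applied to the dual of $G$, there is a Frobenius-linear map
$F_1:Q\to P$, functorial in $G$, which makes $(P,Q)$ a display inducing $F$ and $V$. As $p$
is the Verschiebung of $1$ in $W(R)$, this gives
\[F_1(pz)=F(1\otimes z)\quad(z\in P),\qquad VF_1(z)=1\otimes z\quad(z\in Q).\]
Let $y\in\pi^{-1}\omega_\tau^{[e-1]}$, lift it to $z\in P_\tau$, and let $x\in\E_{\sigma\tau}$
be the image of $F_1(\pi z)$. Since $F_1$ commutes with $O_L$, we have
$\pi'x=F(1\otimes y)$. Hence $v_ju_j(1\otimes y)=Vx=1\otimes\pi y$, which is zero in
$\cH_j^{(p)}$. The $1\otimes y$ generate $\cH_j^{(p)}$.
\end{proof}

Each pair $(v_l,u_l)$ thus has its maps $\theta_l^d$. Fix $j=(\tau,i)$ and $d=d_j$, and
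compose them in the order \eqref{Theta}, pulling each one back by the Frobenius twists
accumulated before it. There are $f$ twists in all, and we get
\[\overline\Theta_j:\ext^d\cH_j\longrightarrow\ext^d\cH_j^{(p^f)}.\]
The last map applied is a pull-back of $\ext^dv_j$. So $\overline\Theta_j$ takes its values
in $(\det\Gr_j)^{(p^f)}=(\det\Gr_j)^{\otimes p^f}$.

\begin{defi}
The Hasse invariant $\Ha_\tau^{[i]}(G)$ is the restriction of $\overline\Theta_j$ to
$\det\Gr_j$. The product of these invariants is a section ${}^\mu\!\Ha(G)$ of
$(\det\omega_G)^{\otimes(p^f-1)}$.
\end{defi}

By construction, the invariants commute with base change and depend only on $G[p]$ with its
action and filtration. By Lemmas \ref{lift} and \ref{red}, over a perfect field
$\overline\Theta_j$ is the linearization of $\Theta_j$ modulo $\pi$.

\begin{rema}
Up to the unit $(\pi^e/p)^{fd}$, the operator $\Theta_j$ equals
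$\pi^{-\sum_l(d-d_l)_+}\ext^dV^f$. So for ordered $\mu$ and reduced $S$, our invariants are
those of \cite{BH} up to constants in $k_L^\times$.
\end{rema}

\begin{rema}\label{bt1}
The construction applies to a truncated Barsotti--Tate group of level $1$ with a PR
filtration, provided that $\E$ is locally free over $\mathcal O_S\otimes O_L$ and that
$v_{\tau,e}u_{\tau,e}=0$ for all $\tau$. The second condition does not follow from the first.
Take $f=1$, $e=h=2$, $\mu=(1,1)$, and $\E$ free over $\mathbb F_p[\pi]/(\pi^2)$ on
$x_1,x_2$, with
\[V=\pi,\qquad Fx_1=\pi x_2,\qquad Fx_2=\pi x_1,\qquad\omega^{[1]}=\langle\pi x_1\rangle .\]
Then $vu(x_1)\neq0$. In this example the map $H_\tau^2$ of \cite[\S2.2]{BH} sends
$x_1\wedge\pi x_1$ to a unit multiple of $x_1\wedge x_2$, so it does not descend modulo $\pi$
as required there. This does not affect Theorem B, which concerns $p$-divisible groups.
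\end{rema}

\section{$\mu$-ordinary $p$-divisible groups}

\subsection{Definition}

Over a perfect field $k$, the group $G$ is \emph{$\mu$-ordinary} if $\Newt(G)=\PR(\mu)$.

For $\beta\in\{0,\dots,e\}^\T$, let $X_\beta$ be the $p$-divisible group whose Dieudonn\'e
module is $\bigoplus W_\tau$, with $F_\tau=\pi^{\beta_\tau}\sigma$. Its Newton slope is
$\frac1{ef}\sum\beta_\tau$. Put
\[
X^{ord}=\prod_{s=1}^hX_{\beta(s)},\qquad\beta(s)_\tau=\#\{i: d_{\tau,i}>h-s\}.
\]
This is the group of \cite[\S3.1]{BH}, with its factors listed one at a time. The slope of
$\PR_\tau$ on $[s-1,s]$ is $\beta(s)_\tau/e$, so $\Newt(X^{ord})=\PR(\mu)$. The group
$X^{ord}$ has a PR filtration of type $\mu$: on the $s$-th factor, filter
$\omega_\tau=k[\pi]/(\pi^{\beta(s)_\tau})$ by ideals whose dimension grows by one at those
$i$ for which $d_{\tau,i}>h-s$.

\subsection{Characterizations}

\begin{prop}\label{contact}
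Over a perfect field, $\Ha_\tau^{[i]}(G)\neq0$ if and only if
\[\Newt(G)(h-d_{\tau,i})=\PR(\mu)(h-d_{\tau,i}).\]
\end{prop}

\begin{proof}
Let $j=(\tau,i)$ and $d=d_j$. Modulo $\pi$, the operator $\Theta_j$ takes its values in a
line, on which it acts by $\Ha_\tau^{[i]}(G)$. So the invariant is non-zero if and only if
$\Theta_j$ is not nilpotent modulo $\pi$. By Lemma \ref{slope}, this means that the smallest
$\pi$-slope of $\Theta_j$ is $0$. We have $ef\Newt(h)=\sum_ld_l$ by Theorem \ref{ineq}, so by
\eqref{Theta} this slope is
\begin{align*}
\sum_l\min(d,d_l)-ef\bigl(\Newt(h)-\Newt(h-d)\bigr)
&=ef\Newt(h-d)-\sum_l(d_l-d)_+\\
&=ef\bigl(\Newt(h-d)-\PR(\mu)(h-d)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{theo}
If $k$ is algebraically closed, conditions $(1)$--$(4)$ of Theorem B are equivalent.
\end{theo}

\begin{proof}
$(1)\Leftrightarrow(2)$. The convex polygon $\Newt(G)$ lies above $\PR(\mu)$ and has the same
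end points. The breaks of $\PR(\mu)$ are among the abscissas $h-d_{\tau,i}$. So the polygons
are equal if and only if they meet at all these abscissas, and Proposition \ref{contact}
applies.

$(1)\Rightarrow(3)$. By Theorem \ref{ineq}, $\Newt=\Hdg$ and $\Hdg_\tau=\PR_\tau$ for all
$\tau$. Applying Theorem \ref{HN} at each break gives $M=\bigoplus_\lambda M_\lambda$, where
$M_\lambda=M\cap N_\lambda$. On the interval where $\PR(\mu)$ has slope $\lambda$, the convex
functions $\PR_\tau$ have an affine average, so each is affine. Thus $\beta(s)$ takes a
single value $\beta$ there, and all elementary divisors of $F_\tau$ on $M_\lambda$ equal
$\pi^{\beta_\tau}$.

The maps $\pi^{-\beta_\tau}F_\tau$ therefore define a $\sigma$-linear bijection $F'$ of
$M_\lambda$ commuting with $O_L$. A unit-root crystal over an algebraically closed field is
trivial: $M_\lambda=W(k)\otimes_{\mathbb Z_p}T$, where $T$ is the module of fixed vectors of
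$F'$. The $O_L$-module $T$ is finitely generated and torsion-free, hence free. A basis of $T$
identifies $M_\lambda$ with the Dieudonn\'e module of $X_\beta^m$, where $m$ is the length of
the interval. So $G\simeq X^{ord}$.

$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(2)$. The isomorphism carries the PR filtration of $G$ to one of $X^{ord}$,
and identifies the corresponding Hasse invariants. Those of $X^{ord}$ are non-zero by
Proposition \ref{contact}, since $\Newt(X^{ord})=\PR(\mu)$.
\end{proof}

This completes the proof of Theorem B.

\end{document}
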